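# A short proof of the Migliore–Nagel–Schenck theorem on the weak Lefschetz property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Migliore, Nagel and Schenck classified the tensor products of algebras $\operatorname{Sym}(V_i)/V_i^2$ that have the weak Lefschetz property. We give a one-page proof that quotes no other result. Injectivity and surjectivity both follow from a single one-line congruence. The proof works over every field and gives the exact condition on the characteristic, which corrects the hypothesis of the original statement.

## 1. Introduction

Let $K$ be a field. A graded Artinian $K$-algebra $C$ has the *weak Lefschetz property* (WLP) if there is an $\ell\in C_1$ such that every multiplication map $\ell\colon C_j\to C_{j+1}$ has maximal rank, that is, is injective or surjective.

Let $n\ge 1$, and let $V_1,\dots,V_n$ be nonzero finite-dimensional $K$-vector spaces. Throughout,

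$$
C=\bigotimes_{i=1}^n \operatorname{Sym}(V_i)/V_i^2=\bigotimes_{i=1}^n (K\oplus V_i),
\qquad m=\#\{i:\dim V_i\ge 2\},\qquad h=\lceil n/2\rceil .
$$

**Theorem.** *The algebra $C$ has the WLP if and only if both of the following hold:*

* **(a)** *$m\le 1$, or $m=2$ and $n$ is odd; equivalently, $n+m\le 2h+1$;*
* **(b)** *$h!\ne 0$ in $K$; equivalently, $\operatorname{char}K=0$ or $\operatorname{char}K>h$.*

### Relation to the original statement

The main theorem of Migliore, Nagel and Schenck [MNS, Theorem 4.8] states that, if $\operatorname{char}K\neq 2$, then $C$ has the WLP if and only if (a) holds.

The "if" direction of that statement is false in small odd characteristic. For example, take $C=K[x_1,\dots,x_5]/(x_1^2,\dots,x_5^2)$ in characteristic $3$. Its Hilbert function is $1,5,10,10,5,1$, so the WLP would force $\ell^3\ne0$. But the cube of every linear form is zero.

The Theorem above proves the statement of [MNS] in every case in which it is true, identifies all the exceptions, and also covers characteristic $2$.

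### Earlier work

The case $m=0$ is the *Boolean algebra* $K[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$. In characteristic zero its Lefschetz properties are a case of Stanley's theorem [St]; see [PT] for an elementary proof. Its behaviour in positive characteristic, including the bound (b), is known from Wilson's diagonal form for inclusion matrices [Wi]; see also Kustin and Vraciu [KV].

The argument in [MNS] starts from Stanley's theorem and from the reduction to $\ell$ equal to the sum of the variables [MMN]. It treats $m=1$ and $m=2$ by separate block-matrix computations. It treats $m\ge3$ by a case analysis and an induction based on [BMMNZ, Lemma 7.8]. Hoa, Phuoc and Son [HPS] later used block matrices to describe the effect of tensoring a monomial algebra with one factor $K\oplus V$.

The simplest earlier method that I know is Hoa's [Ho], developed for algebras of whiskered graphs. He changes variables and splits the algebra, as a $K[\ell]$-module, into shifted Boolean algebras. He then obtains the ranks on the summands from the theorems of Stanley and Wilson. His classification has the same form as (a) and (b), and it includes the case of the Theorem in which every $V_i$ has dimension $2$. His method adapts readily to all the algebras $C$, but it takes the Boolean case as an input.

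### What is new

The contribution is the proof, together with the sharp statement for arbitrary $V_i$. We show that certain explicit products are multiples of $\ell$. Multiplying by these products proves injectivity up to the middle degree. Beyond the middle degree they span $C$, which proves surjectivity.

The proof uses no matrices, module decomposition, duality, induction or genericity argument. The cases $m=0,1,2$ are handled together. In particular, the Boolean case, with its sharp characteristic bound, is proved rather than assumed.

The necessity of (a) rests on known ideas. Steps 3 and 4 below multiply kernel and cokernel elements across tensor factors, as in [BMMNZ, Lemma 7.8], [MNS, Theorem 4.2] and [GS]. We do this directly and for all factors at once, which removes the case analysis. In characteristic zero, the conclusion of Step 1 is a case of Hausel's injectivity theorem for level monomial algebras [Ha], which we do not use.

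## 2. Proof of the Theorem

Fix a basis of each $V_i$, and call its elements the *variables of colour $i$*. The *monomials*, meaning the products of variables of distinct colours, form a basis of $C$. We have $V_iV_i=0$. A product of nonzero elements involving disjoint sets of colours is nonzero, because it is a tensor product of nonzero vectors.

Write a linear form as $\ell=\ell_1+\dots+\ell_n$ with $\ell_i\in V_i$. For a set $A$ of colours, put $\ell_A=\sum_{i\in A}\ell_i$. Since $\ell_i^2=0$, expanding gives

$$
\ell_A^{\,|A|}=|A|!\prod_{i\in A}\ell_i
\qquad\text{and}\qquad
\ell_A^{\,|A|+1}=0. \tag{1}
$$

The key fact is that a product containing more of the $\ell_i$ than it has missing colours is a multiple of $\ell$.

**Lemma.** *Assume (b). Let $S$ be a set of colours, and let $w=\prod_{i\in S}v_i$ with $v_i\in V_i$. If $v_i=\ell_i$ for more than $n-|S|$ indices $i\in S$, then $\ell$ divides $w$.*

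*Proof.* Let $B$ be the complement of $S$, and put $r=|B|+1$. Choose a set $A\subseteq S$ of $r$ indices with $v_i=\ell_i$, and put $u=\prod_{i\in S\setminus A}v_i$. Then $u$ kills every $\ell_i$ with $i\notin A\cup B$, so $u\,\ell_A=u\,(\ell-\ell_B)$. By (1),

$$
r!\,w\;=\;u\,\ell_A^{\,r}\;=\;u\,(\ell-\ell_B)^r\;\equiv\;u\,(-\ell_B)^r\;=\;0 \pmod{\ell}. \tag{2}
$$

Finally, $2r-1=|A|+|B|\le n$, so $r\le h$ and $r!\neq0$. ∎

### Sufficiency

Let $\ell$ be the sum of all the variables.

**Step 1. If (b) holds, then $\ell$ is injective on $C_j$ for $j<h$.**

Let $0\ne f\in C_j$. Let $B$ be the set of colours of some monomial occurring in $f$, and let $f_B\neq0$ be the sum of the terms of $f$ whose set of colours is $B$. Put $w=\prod_{i\notin B}\ell_i$. Every other term of $f$ involves a colour outside $B$, so $wf=wf_B\ne0$. Since $n-j>j$, the Lemma shows that $\ell$ divides $w$. Hence $\ell f\ne0$.

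**Step 2. If (a) and (b) hold, then $\ell\, C_{k-1}=C_k$ for $k>h$.**

A monomial of degree $k$ contains at least $k-m$ variables from one-dimensional spaces $V_i$, and each such variable equals the corresponding $\ell_i$. By (a) we have $2k\ge 2h+2>n+m$, that is, $k-m>n-k$. By the Lemma, $\ell$ divides the monomial.

Steps 1 and 2 show that (a) and (b) imply the WLP.

### Necessity

Now let $\ell$ be an arbitrary linear form.

**Step 3. The map $\ell\colon C_h\to C_{h+1}$ is never injective.**

Partition the colours into $h$ groups, namely pairs and, if $n$ is odd, one singleton. For each group $G$ there is a nonzero linear form in the colours of $G$ that is killed by $\ell_G$. If $\ell_G=0$, any such form will do. Otherwise take $\ell_a-\ell_b$ for $G=\{a,b\}$, and $\ell_a$ for $G=\{a\}$. The product of these $h$ forms is nonzero, and it is killed by $\ell=\sum_G\ell_G$.

**Step 4. If (a) fails, the same map is not surjective.**

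Take the $m$ colours with $\dim V_i\ge2$ singly, and the other colours in pairs. This gives $\lfloor (n+m)/2\rfloor\ge h+1$ disjoint groups, each with at least two variables. Merge any surplus groups, and any leftover colour, into the first group. We obtain a partition of the colours into exactly $h+1$ groups $G$, each with at least two variables.

Put $C^G=\bigotimes_{i\in G}(K\oplus V_i)$. Since $\ell=\sum_G\ell_G$, there is a graded surjection

$$
C/(\ell)\;\longrightarrow\;\bigotimes_G\, C^G/(\ell_G).
$$

Each of the $h+1$ factors on the right is nonzero in degree $1$. Hence $C/(\ell)$ is nonzero in degree $h+1$.

Steps 3 and 4 show that the WLP implies (a), over every field.

**Step 5. The WLP implies (b).**

The dimensions of the $C_j$ count monomials, so they do not depend on the field. Step 1 over $\mathbb Q$ therefore gives $\dim C_0\le\dots\le\dim C_h$. If $\ell$ has maximal rank in every degree, it is thus injective on $C_0,\dots,C_{h-1}$, and so $\ell^h\ne0$. In characteristic $p>0$ we have $\ell^p=\sum_i\ell_i^p=0$. Hence $p>h$.

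This proves the Theorem. ∎

## 3. A by-product: the strong Lefschetz property

This section is not needed for the Theorem. The algebra $C$ has the *strong Lefschetz property* (SLP) if, for some $\ell\in C_1$, all the maps $\ell^{\,k-j}\colon C_j\to C_k$ with $j<k$ have maximal rank. The computation (2) decides this as well.

**Proposition.** *The algebra $C$ has the SLP if and only if $m\le1$ and $n!\ne0$ in $K$.*

*Proof.* Suppose that $m\le1$ and $n!\neq0$, and let $\ell$ be the sum of the variables. Let $0\le j<k\le n$, and put $t=k-j$.

Let $w$ be a product as in the Lemma, with set of missing colours $B$, and suppose that $v_i=\ell_i$ for at least $r=|B|+t$ indices. Choosing $A$ of size $r$ gives $r!\,w=u(\ell-\ell_B)^r$, exactly as in (2). Since $\ell_B^{|B|+1}=0$, every nonzero term of the binomial expansion is divisible by $\ell^t$. As $r\le n$, it follows that $\ell^t$ divides $w$.

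* If $j+k\le n$, then for $0\neq f\in C_j$ the product $w$ of Step 1 misses $j$ colours and contains $n-j\ge j+t$ of the $\ell_i$. So $\ell^t$ divides $w$, and $\ell^tf\neq0$.
* If $j+k>n$, then a monomial of degree $k$ misses $n-k$ colours and contains at least $k-1\ge (n-k)+t$ of the $\ell_i$. So $\ell^t C_j=C_k$.

Thus $C$ has the SLP.

Conversely, suppose that $\ell$ witnesses the SLP. Then $\ell^n=n!\,\ell_1\cdots\ell_n$ is nonzero, so $n!\ne0$ and every $\ell_i\neq0$. Suppose that $m\geq 2$, say $\dim V_1,\dim V_2\ge2$. By (1),

$$
(\ell_1-\ell_2)\,\ell^{\,n-1}=(\ell_1-\ell_2)(\ell_3+\dots+\ell_n)^{n-1}=0 .
$$

Also, $\ell^{\,n-1}$ vanishes in $C/(\ell_1,\ell_2)$, and this quotient is nonzero in degree $n$. So $\ell^{\,n-1}\colon C_1\to C_n$ is neither injective nor surjective, a contradiction. ∎
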